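\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ca}{\mathrm{ca}}
\newcommand{\csir}{\mathrm{csir}}
\newcommand{\nc}{\mathrm{nc}}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{Non-signaling Assisted Reliability Function and Refined Asymptotics\\ of a Classical Channel with Causal CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-signaling (NS) assisted reliability function of a discrete memoryless channel with causal channel state information at the transmitter (CSIT) is determined for every channel and every rate. It is the single-letter expression $\sup_{\rho\ge0}\{-\log\E[e^{-E_0(\rho,S)}]-\rho R\}$, where $E_0(\rho,s)$ is the optimized Gallager function in state $s$. The zero-error capacity, the strong converse exponent and the second-order coding rate are also found for every channel. These results strengthen the theorem of Yao and Jafar that the capacity is $\max_{\mP_{X|S}}I(X;Y\mid S)$ with either causal or non-causal CSIT. They also show that this equivalence does not persist beyond capacity: non-causal CSIT can strictly improve both the error exponent and the second-order rate. Providing the state to the receiver improves neither, but it does change the third-order term. For symmetric channels we find that term exactly, and its coefficient takes every value between $0$ and $1/2$.
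\end{abstract}

\section{Introduction}
A channel with state consists of a transition law $\mN(y\mid x,s)$ and a distribution $\mP_S$ from which the states are drawn independently. Its classical capacity depends on when the transmitter learns the states. Shannon \cite{Shannon} found the capacity with causal CSIT, and Gel'fand and Pinsker \cite{GP} found the generally larger capacity with non-causal CSIT.

Suppose now that the transmitter and the receiver may share any resource that cannot by itself carry a signal. For channels without state, such NS-assisted codes are well understood. Matthews \cite{Matthews} showed that they attain the meta-converse of \cite{PPV}. Their error exponent is the sphere-packing exponent \cite{Saddle,OTB}, their zero-error capacity is the logarithm of a fractional packing number \cite{CLMW}, and their strong converse exponent is the unassisted one (see \cite{SHT} and the references there). For channels with non-causal CSIT, Yao and Jafar \cite{YJnc} showed that the NS-assisted capacity is $C=\max_{\mP_{X|S}}I(X;Y\mid S)$. They also showed that channel state information at the receiver (CSIR) does not reduce the error probability at any blocklength, which they call \emph{virtual signaling} of CSIT.

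The closest work to ours is \cite{YJ}, where the same authors prove that causal CSIT also achieves $C$. They give an example with two channel uses in which causal CSIT is worse than non-causal CSIT and virtual signaling fails. Their scheme forces the state sequence into a fixed type and discards some of the channel uses, and it is analyzed only to first order. This leaves open how reliably one can communicate with causal CSIT, and whether the two losses seen in the example survive at large blocklengths.

We answer these questions, as summarized in Table~\ref{tab}. Our main result (Theorem~\ref{thm:exp}) gives the optimal exponent at all rates, with no critical rate and no assumption on the channel. Theorem~\ref{thm:second} gives the second-order rate, and identifies exactly the channels for which causality lowers it. In both theorems virtual signaling continues to hold. Theorem~\ref{thm:third} shows that it fails at order $\log n$, by an amount that we compute for symmetric channels.

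\begin{table}[h]
\centering
\caption{NS-assisted limits. The first row is from \cite{YJnc,YJ}. The last row is for symmetric channels with $\sigma_2>0$, and the other rows hold for all channels.}\label{tab}
\smallskip
\begin{tabular}{|l|c|c|c|}\hline
 & Causal CSIT & Causal CSIT, CSIR & Non-causal CSIT\\\hline
Capacity & $C$ & $C$ & $C$\\\hline
Zero-error capacity (Thm.~\ref{thm:exp}) & $R_0$ & $R_0$ & $R_0$\\\hline
Error exponent (Thm.~\ref{thm:exp}) & $E(R)$ & $E(R)$ & $E^{\nc}(R)$\\\hline
Strong converse exponent (Thm.~\ref{thm:exp}) & $E_{\rm sc}(R)$ & $E_{\rm sc}(R)$ & $E_{\rm sc}(R)$\\\hline
Coefficient of $\sqrt n$ (Thm.~\ref{thm:second}) & $r^{\ca}_\epsilon$ & $r^{\ca}_\epsilon$ & $r^{\nc}_\epsilon$\\\hline
Coefficient of $\log n$ (Thm.~\ref{thm:third}) & $\kappa$ & $1/2$ & $1/2$\\\hline
\end{tabular}
\end{table}

Our starting point is the reduced linear program of \cite[App.~A]{YJ}. We interpret it as a hypothesis test against an adaptive adversary (cf.\ \cite{BHLP}), and build tests from nonnegative supermartingales, as in game-theoretic probability \cite{SV}. The converse for the exponent uses tilted channels that change from one subblock to the next. This idea is due to Augustin and was developed by Nakibo\u{g}lu \cite{Nak}, whose sphere-packing bound with feedback, applied to Shannon strategies, already gives the corresponding converse for \emph{classical} codes. We treat NS-assisted codes, and choose the tilts by online gradient descent \cite{Zink}. At second order, Tomamichel and Tan \cite{TT} treated classical codes with non-causal state knowledge at both ends and unique optimal input distributions. To remove uniqueness we adapt the timid/bold coding of Wagner, Shende and Altu\u{g} \cite{WSA}, with the observed states taking the place of feedback.

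\section{Preliminaries}
\subsection{Notation}
Logarithms are natural, $[n]=\{1,\dots,n\}$, $x^i=(x_1,\dots,x_i)$ and $|z|^+=\max(z,0)$. We write $\I[\cdot]$ for an indicator, $D(\cdot\Vert\cdot)$ for relative entropy and $\Phi$ for the standard normal distribution function. Ratios $0/0$ are read as $0$.

\subsection{Channel with state}
The alphabets $\mathcal X,\mathcal Y,\mathcal S$ are finite, the channel is memoryless, and the states are i.i.d.\ with $\mP_S(s)>0$ for all $s$. Let $\mN_s=\mN(\cdot\mid\cdot,s)$, and let $\mN_{\min}$ be the smallest positive entry of $\mN$. The channel $\mN^{\rm CSIR}$ is obtained by appending the state to the output.

\subsection{Information-theoretic quantities}
Let $C_s=\max_PI(P,\mN_s)$, so that $C=\E[C_S]$. We assume $C>0$. For $\rho\ge0$ define
\begin{align}
E_0(\rho,s)&=\max_P\Big\{-\log\sum_y\Big(\sum_xP(x)\mN(y\mid x,s)^{\frac1{1+\rho}}\Big)^{1+\rho}\Big\},\label{eq:E0}\\
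E_0(\rho)&=-\log\sum_s\mP_S(s)e^{-E_0(\rho,s)},\qquad \mP_\rho(s)=\mP_S(s)e^{E_0(\rho)-E_0(\rho,s)}.\notag
\end{align}
For fixed $P$, the expression in braces is concave and nondecreasing in $\rho$, and it vanishes at $0$ with slope $I(P,\mN_s)$ \cite[Thm.~5.6.3]{Gal}. Hence $E_0(\rho,s)\le\rho C_s$, and $E_0(\rho)/\rho\to C$ as $\rho\downarrow0$. Every distribution $\tilde\mP$ on $\mathcal S$ satisfies
\begin{equation}\label{eq:gibbs}
D(\tilde\mP\Vert\mP_S)+\sum_s\tilde\mP(s)E_0(\rho,s)=E_0(\rho)+D(\tilde\mP\Vert\mP_\rho).
\end{equation}
Finally, let $\omega_s=\min_P\max_yP(\{x:\mN(y\mid x,s)>0\})$ and $R_0=\min_s\log(1/\omega_s)$.

\section{NS-assisted coding with causal CSIT}
\subsection{Coding schemes}
We use the model of \cite{YJ}. A scheme with $M$ messages and blocklength $n$ is a conditional distribution $\mZ(x^n,\widehat w\mid w,s^n,y^n)$, with $w,\widehat w\in[M]$, that satisfies three conditions.
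\begin{enumerate}[label=\textit{C\arabic*:},nosep]
\item The marginal of $x^n$ does not depend on $y^n$.
\item The marginal of $\widehat w$ does not depend on $(w,s^n)$.
\item For $i\in[n-1]$, the marginal of $(x^i,\widehat w)$ does not depend on $(s_{i+1},\dots,s_n)$.
\end{enumerate}
Its probability of success is
\[
\eta(\mZ)=\frac1M\sum_{w,s^n,x^n,y^n}\mP_S^{\otimes n}(s^n)\,\mN^{\otimes n}(y^n\mid x^n,s^n)\,\mZ(x^n,w\mid w,s^n,y^n).
\]

\subsection{Optimal probability of error}
We compare three settings $\star\in\{\ca,\csir,\nc\}$. The setting $\ca$ is the one just defined. The setting $\csir$ is the same model for the channel $\mN^{\rm CSIR}$. The setting $\nc$ is the model for $\mN$ without \textit{C3}. Let $P_e^\star(n,M)$ be the least value of $1-\eta(\mZ)$, and let $M^\star(n,\epsilon)$ be the largest $M$ with $P_e^\star(n,M)\le\epsilon$.

\subsection{Results}
For a distribution $\mu$ of $(S,X,Y)$, put $D_\mu=D(\mu\Vert\mP_S\,\mu_{X|S}\,\mN)$ and $I_\mu=I_\mu(X;Y\mid S)$. Define
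\begin{align*}
E(R)&=\sup_{\rho\ge0}\{E_0(\rho)-\rho R\},\\
E^{\nc}(R)&=\min_{\tilde\mP}\sup_{\rho\ge0}\{E_0(\rho)-\rho R+D(\tilde\mP\Vert\mP_\rho)\},\\
E_{\rm sc}(R)&=\min_\mu\{D_\mu+|R-I_\mu|^+\}.
\end{align*}

\begin{theorem}\label{thm:exp}
Let $R>0$ and $M_n=\lfloor e^{nR}\rfloor$.
\begin{enumerate}[label=(\alph*)]
\item If $R\le R_0$, then $P_e^\star(n,M_n)=0$ for every $n$, in all three settings.
\item For all $n$, $M$ and $\rho\ge0$, we have $P_e^{\ca}(n,M)\le M^\rho e^{-nE_0(\rho)}$. If $R>R_0$, then
\[
\lim_{n\to\infty}-\frac1n\log P_e^\star(n,M_n)=\begin{cases}E(R),&\star\in\{\ca,\csir\},\\ E^{\nc}(R),&\star=\nc.\end{cases}
\]
Both exponents are finite, and they are positive exactly when $R<C$.
\item If $R>C$, then $-\frac1n\log(1-P_e^\star(n,M_n))\to E_{\rm sc}(R)>0$ in all three settings.
\item There is a channel with two states and a rate $R\in(R_0,C)$ for which $E(R)<E^{\nc}(R)$.
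\end{enumerate}
\end{theorem}
\noindent Parts (a)--(c) are proved in Section~\ref{sec:proof} and part (d) in Appendix~\ref{app:ex}. We make two observations.
\begin{enumerate}[label=\textit{O\arabic*:}]
\item Parts (b) and (c) contain the capacity theorem \cite[Thm.~1]{YJ}, and the proof does not use that theorem. Parts (a) and (b) show that the zero-error capacity is $R_0$.
\item By \eqref{eq:gibbs}, $E(R)$ is obtained from $E^{\nc}(R)$ by exchanging $\min$ and $\sup$. A non-causal encoder can match $\rho$ to the type of the state sequence. A causal encoder could try to learn that type as it goes, but part (b) shows that this gains nothing in the exponent. At the level of capacity, by contrast, causal and non-causal state knowledge are equivalent even in networks with CSIR \cite{LNW}.
\end{enumerate}

\section{Extension: Fixed probability of error}
\subsection{Second-order rate}
Let $\Pi_s$ be the set of capacity-achieving input distributions of $\mN_s$, and define
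\[
V_s(P)=\sum_xP(x)\Var_{Y\sim\mN(\cdot|x,s)}\Big[\log\frac{\mN(Y\mid x,s)}{P\mN_s(Y)}\Big],
\]
where $P\mN_s$ is the output distribution. Let $V_s^-$ and $V_s^+$ be the minimum and maximum of $V_s$ on $\Pi_s$. Put $V_\pm=\E[V_S^\pm]$ and $V_C=\Var[C_S]$. With $B$ a standard Brownian motion and $G$ an independent standard normal variable, define
\begin{equation}\label{eq:Gamma}
\Gamma^\star(r)=\inf_\tau\Pr\big(\sqrt{V_C}\,B_1+\sqrt\tau\,G<r\big),\qquad r^\star_\epsilon=\sup\{r:\Gamma^\star(r)\le\epsilon\}.
\end{equation}
For $\star\in\{\ca,\csir\}$, the infimum is over $\tau=\int_0^1v_t\,dt$, where $v_t\in[V_-,V_+]$ is progressively measurable for the filtration of $B$. For $\star=\nc$, it is over all $[V_-,V_+]$-valued functions $\tau$ of the whole path of $B$.

\begin{theorem}\label{thm:second}
For every $\epsilon\in(0,1)$, and in all three settings,
\[
\log M^\star(n,\epsilon)=nC+r^\star_\epsilon\sqrt n+o(\sqrt n).
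\]
If $V_C=0$ or $V_-=V_+$, then $r^\star_\epsilon=\sqrt{V_C+V_\epsilon}\,\Phi^{-1}(\epsilon)$ in all three settings, where $V_\epsilon=V_-$ for $\epsilon\le1/2$ and $V_\epsilon=V_+$ otherwise. For every other channel, $r^{\ca}_\epsilon=r^{\csir}_\epsilon<r^{\nc}_\epsilon$ for all $\epsilon\in(0,1)$.
\end{theorem}
\noindent The proof is in Appendix~\ref{app:second}. In \eqref{eq:Gamma}, $B$ represents the fluctuations of the state, which the transmitter sees. The variable $G$ represents the channel noise, which the transmitter does not see but whose variance it controls.

\subsection{Third-order term}
Let $\mP_{X|S}$ attain $C$, let $(S,X,Y)\sim\mP_S\mP_{X|S}\mN$, and let $\imath=\log\frac{\mN(Y\mid X,S)}{\mP_{Y|S}(Y\mid S)}$. Define
\[
\xi_1=\E[\imath\mid S,Y]-\E[\imath\mid Y],\qquad\xi_2=\imath-\E[\imath\mid S,Y],\qquad\sigma_k^2=\E[\xi_k^2],\qquad\kappa=\frac{\sigma_2^2}{2(\sigma_1^2+\sigma_2^2)}.
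\]
Call the channel \emph{symmetric} if a finite group acts on $\mathcal X$ and on $\mathcal Y$, transitively on $\mathcal X$, with $\mN(gy\mid gx,s)=\mN(y\mid x,s)$ for all $g,x,y,s$. The uniform input then attains $C$.

\begin{theorem}\label{thm:third}
Let $V=\Var[\imath]>0$ and $\epsilon\in(0,1)$. Then
\begin{equation}\label{eq:third}
\log M^{\ca}(n,\epsilon)\ge nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\kappa\log n+o(\log n).
\end{equation}
For a symmetric channel and the uniform input, \eqref{eq:third} holds with equality. If also $\sigma_2>0$, then $M^{\csir}(n,\epsilon)=M^{\nc}(n,\epsilon)$ has the same expansion with $1/2$ in place of $\kappa$.
\end{theorem}
\noindent The proof is in Appendix~\ref{app:third}.
\begin{enumerate}[label=\textit{O\arabic*:},start=3]
\item Let $S$ be a fair bit. Let $\mN_0$ and $\mN_1$ be binary symmetric channels with crossover probabilities $1/2$ and $\delta\in(0,1/2)$. Then $\sigma_1^2=C_1^2/4$ and $\sigma_2^2=\frac12\delta(1-\delta)\log^2\frac{1-\delta}\delta$. As $\delta$ varies, $\kappa$ takes every value in $(0,1/2)$. For classical codes over symmetric channels without state, the coefficient is always $0$ or $1/2$ \cite{AW}.
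\item For these channels CSIR multiplies the number of messages by $n^{1/2-\kappa+o(1)}$. Thus the failure of virtual signaling found in \cite[Thm.~2]{YJ} can grow without bound with the blocklength.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:proof}
\subsection{Preliminary steps}
An \emph{input law} is a conditional distribution $q(x^n\mid s^n)$. It is \emph{causal} if it has the form $\prod_iq_i(x_i\mid x^{i-1},s^i)$. A \emph{test} is a function $T(s^n,x^n,y^n)\in[0,1]$. We write $p=\mP_S^{\otimes n}\,q\,\mN^{\otimes n}$. Consider the constraint
\begin{equation}\label{eq:weak}
\sum_{x^n}q(x^n\mid s^n)\,T(s^n,x^n,y^n)\le\frac1M\qquad\text{for all }s^n,y^n.
\end{equation}
For causal $q$, define $U_n=T$ and $U_{i-1}(s^{i-1},x^{i-1},y^n)=\max_{s_i}\sum_{x_i}q_iU_i$. Consider also the stronger constraint
\begin{equation}\label{eq:strong}
U_0(y^n)\le\frac1M\qquad\text{for all }y^n.
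\end{equation}

\begin{lemma}\label{lem:test}
The probability $1-P_e^\star(n,M)$ is the maximum of $\E_p[T]$ over the following pairs $(q,T)$: causal $q$ and \eqref{eq:strong} for $\ca$; causal $q$ and \eqref{eq:weak} for $\csir$; arbitrary $q$ and \eqref{eq:weak} for $\nc$. In particular $P_e^{\nc}\le P_e^{\csir}\le P_e^{\ca}$, and each is nondecreasing in $M$.
\end{lemma}
\begin{proof}
Assume $M\ge2$. Given a scheme, set
\[
q=\frac1M\sum_{w,\widehat w}\mZ(x^n,\widehat w\mid w,s^n,y^n),\qquad z=\frac1M\sum_w\mZ(x^n,w\mid w,s^n,y^n),\qquad T=z/q.
\]
Then $0\le z\le q$ and $\eta(\mZ)=\E_p[T]$. By \textit{C1}, $q$ does not depend on $y^n$. By \textit{C2}, $\sum_{x^n}z=1/M$, which gives \eqref{eq:weak}. Under \textit{C3}, the $x^i$-marginals of $q$ and $z$ depend on $s^n$ only through $s^i$. So $q$ is causal. Backward induction shows that $U_i$ is the ratio of these two marginals wherever the marginal of $q$ is positive. Hence $U_0=1/M$.

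Conversely, let $q$ be causal and let \eqref{eq:strong} hold. Define
\[
\lambda_0=\frac{1-1/M}{1-U_0},\qquad\lambda_i=\lambda_{i-1}\frac{1-U_{i-1}}{1-\sum_{x_i}q_iU_i},\qquad F_i=\lambda_i(1-U_i).
\]
Each $\lambda_i$ lies in $[0,1]$ and does not depend on $x_i$. Therefore $\sum_{x_i}q_iF_i=F_{i-1}$ for every $s_i$. Also $F_0=1-1/M$ and $0\le F_n\le1-T$. Let $\mZ=q(1-F_n)$ if $\widehat w=w$, and $\mZ=qF_n/(M-1)$ otherwise. Summing over $\widehat w$ gives \textit{C1}. Summing over $x_{i+1},\dots,x_n$ replaces $q$ by $q_1\cdots q_i$ and $F_n$ by $F_i$. This gives \textit{C3} and, for $i=0$, \textit{C2}. Moreover $\eta(\mZ)\ge\E_p[T]$. For $\nc$, use the same $\mZ$ with $F_n=(1-T)(1-1/M)/(1-\sum_{x^n}qT)$.

For $\csir$, apply the result for $\ca$ to $\mN^{\rm CSIR}$, whose output is $(y^n,\bar s^n)$. A test satisfying \eqref{eq:strong} for that channel satisfies \eqref{eq:weak} when restricted to $\bar s^n=s^n$. Conversely, if $T$ satisfies \eqref{eq:weak}, then $T\cdot\I[\bar s^n=s^n]$ satisfies \eqref{eq:strong}, because the maximum over $s_i$ is attained at $\bar s_i$.
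\end{proof}

For a causal $q$, a \emph{score} is a product $\Lambda=\prod_i\ell_i(s^i,x^i,y^n)$, where $\ell_i\ge0$ and $\sum_{x_i}q_i\ell_i\le1$ for all values of the other arguments. An average of such products is also called a score.

\begin{lemma}\label{lem:score}
Every score satisfies $P_e^{\ca}(n,M)\le1-\E_p[\min(1,\Lambda/M)]\le p(\Lambda<M)$.
\end{lemma}
\begin{proof}
Take $T=\min(1,\Lambda/M)$. Backward induction gives $U_i\le\ell_1\cdots\ell_i/M$, or the corresponding average. So \eqref{eq:strong} holds.
\end{proof}

\subsection{Coding scheme}
For (a), draw $X_i$ from a distribution attaining $\omega_{S_i}$, and let $\ell_i=\I[\mN(y_i\mid x_i,s_i)>0]/\omega_{s_i}$. Then $\Lambda\ge e^{nR_0}\ge M_n$ with probability one, and Lemma~\ref{lem:score} gives zero error.

For (b), put $\alpha=1/(1+\rho)$. Let $P_{\rho,s}$ attain the maximum in \eqref{eq:E0}, and let
\[
\beta_{\rho,s}(y)=\sum_xP_{\rho,s}(x)\mN(y\mid x,s)^\alpha.
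\]
Draw $X_i\sim P_{\rho,S_i}$ and let $\ell_i=\mN(y_i\mid x_i,s_i)^\alpha/\beta_{\rho,s_i}(y_i)$. This defines a score. Since $1-\alpha\rho=\alpha$,
\[
\E_p[\ell_i^{-\rho}\mid S_i=s]=\sum_y\beta_{\rho,s}(y)^{1+\rho}=e^{-E_0(\rho,s)}.
\]
Markov's inequality now gives $P_e^{\ca}(n,M)\le M^\rho\,\E_p[\Lambda^{-\rho}]=M^\rho e^{-nE_0(\rho)}$.

With non-causal CSIT, $\rho$ may depend on the type $\tilde\mP$ of $s^n$, and $T=\I[\Lambda\ge M_n]$ still satisfies \eqref{eq:weak}. The type has probability at most $e^{-nD(\tilde\mP\Vert\mP_S)}$. Given the type, the error probability is at most $\exp(n\rho R-n\sum_s\tilde\mP(s)E_0(\rho,s))$. Optimizing $\rho$ for each type, using \eqref{eq:gibbs} and summing over types gives $P_e^{\nc}(n,M_n)\le e^{-nE^{\nc}(R)+o(n)}$.

\subsection{Converse}
Let $s$ attain the minimum defining $R_0$. For every $P$, some term of the outer sum in \eqref{eq:E0} is at least $\mN_{\min}\,\omega_s^{1+\rho}$. Hence
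\begin{equation}\label{eq:finite}
E_0(\rho,s)\le(1+\rho)R_0-\log\mN_{\min}.
\end{equation}
Taking $\tilde\mP$ to be the point mass at $s$ shows that $E(R)\le E^{\nc}(R)<\infty$ for $R>R_0$. Both functions are convex, the second as a partial minimum of a jointly convex function. So both are continuous on $(R_0,\infty)$. They are positive for $R<C$ because $E_0(\rho)/\rho\to C$. They vanish for $R\ge C$, as the choice $\tilde\mP=\mP_S$ shows.

Fix $R_0<R'<R''<R$ and $\bar\rho>E(R')/(R''-R')$. Let $q$ be causal and let $T$ satisfy \eqref{eq:weak} with $M=M_n$. All error terms below are uniform in $(q,T)$.

\medskip\noindent{\bf [Tilted channels]}
For $\rho>0$, first-order optimality of $P_{\rho,s}$ gives
\[
\sum_y\mN(y\mid x,s)^\alpha\beta_{\rho,s}(y)^\rho\ge e^{-E_0(\rho,s)}\qquad\text{for every }x.
\]
For $\rho\ge0$ and $n\ge2$, define the distributions
\[
Q_\rho(y\mid s)=\Big(1-\frac1n\Big)e^{E_0(\rho,s)}\beta_{\rho,s}(y)^{1+\rho}+\frac1{n|\mathcal Y|},\qquad
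\tilde\mN_\rho(y\mid x,s)=\frac{\mN(y\mid x,s)^\alpha Q_\rho(y\mid s)^{1-\alpha}}{\Psi_\rho(x,s)},
\]
where $\Psi_\rho$ is the normalizing sum. H\"older's inequality gives $\Psi_\rho\le1$. The optimality condition gives $\Psi_\rho\ge(1-1/n)^{1-\alpha}e^{-\alpha E_0(\rho,s)}$, which is trivial for $\rho=0$. Where $\mN(y\mid x,s)>0$, put
\[
a_\rho=\log\frac{\mP_\rho(s)\tilde\mN_\rho(y\mid x,s)}{\mP_S(s)\mN(y\mid x,s)},\qquad b_\rho=\log\frac{\tilde\mN_\rho(y\mid x,s)}{Q_\rho(y\mid s)}.
\]
Then $\log\mN_{\min}\le b_\rho\le\log(n|\mathcal Y|)$, and pointwise
\begin{equation}\label{eq:point}
a_\rho+\rho b_\rho=\log\frac{\mP_\rho(s)}{\mP_S(s)}-(1+\rho)\log\Psi_\rho(x,s)\le E_0(\rho)+\frac{2\rho}n.
\end{equation}

\noindent{\bf [Choosing the tilts]}
Split $[n]$ into $m=\lceil\sqrt n\rceil$ consecutive blocks whose lengths differ by at most one. Start with $\rho_1=0$. For each time $i$ in block $j$, draw $S_i\sim\mP_{\rho_j}$, then $X_i\sim q_i$, then $Y_i\sim\tilde\mN_{\rho_j}$. Let $a_i,b_i$ be the resulting values of $a_{\rho_j},b_{\rho_j}$. At the end of the block, set
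\[
g_j=\Big\lceil\sum_{i\in\text{block }j}(b_i-R')\Big\rceil,\qquad\rho_{j+1}=\min\{\bar\rho,\,|\rho_j+\theta g_j|^+\},\qquad\theta=n^{-3/4}.
\]
Because $q$ is causal, this procedure defines a probability distribution $\tilde p$. Write $\Sigma_a=\sum_ia_i$ and $\Sigma_b=\sum_ib_i$. Then $p=e^{-\Sigma_a}\tilde p$ on the support of $\tilde p$.

The $g_j$ are integers with $|g_j|\le L=O(\sqrt n\log n)$. So at most $(2L+1)^m=e^{o(n)}$ sequences $(\rho_j)$ can occur. For every $\rho\in[0,\bar\rho]$,
\[
(\rho_{j+1}-\rho)^2\le(\rho_j-\rho)^2-2\theta g_j(\rho-\rho_j)+\theta^2g_j^2.
\]
Summing over $j$ gives
\begin{equation}\label{eq:regret}
\sum_j(\rho-\rho_j)g_j\le\frac{\bar\rho^2}{2\theta}+\frac{\theta mL^2}2=o(n).
\end{equation}
By \eqref{eq:point} and the definition of $E$, we have $a_i+\rho_j(b_i-R')\le E(R')+2\bar\rho/n$. Summing over $i$ gives
\[
\Sigma_a+\sum_j\rho_jg_j\le nE(R')+\bar\rho(m+2).
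\]
Add \eqref{eq:regret} and use $\sum_jg_j\ge\Sigma_b-nR'$. On every outcome,
\begin{equation}\label{eq:key}
\Sigma_a+\rho(\Sigma_b-nR')\le nE(R')+o(n)\qquad\text{for all }\rho\in[0,\bar\rho].
\end{equation}

\noindent{\bf [Change of measure]}
Since $\E_{\tilde p}[e^{-\Sigma_a}]\le1$, the event $\mathcal A=\{\Sigma_a\ge-\log2\}$ has $\tilde p(\mathcal A)\ge1/2$. On $\mathcal A$, inequality \eqref{eq:key} with $\rho=\bar\rho$ gives $\Sigma_b\le nR''$ for large $n$.

Fix one possible sequence $(\rho_j)$, and let $j(i)$ be the block containing $i$. On the outcomes that produce this sequence, $\tilde p=e^{\Sigma_b}\,\nu\,q$, where
\[
\nu(s^n,y^n)=\prod_i\mP_{\rho_{j(i)}}(s_i)\,Q_{\rho_{j(i)}}(y_i\mid s_i).
\]
This $\nu$ is a fixed probability distribution, so $\sum\nu qT\le1/M_n$ by \eqref{eq:weak}. Summing over the possible sequences gives $\E_{\tilde p}[T\,\I_{\mathcal A}]\le e^{nR''+o(n)}/M_n\to0$. Using \eqref{eq:key} with $\rho=0$,
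\[
\E_p[1-T]\ge\E_{\tilde p}\big[e^{-\Sigma_a}(1-T)\I_{\mathcal A}\big]\ge e^{-nE(R')-o(n)}\big(\tfrac12-o(1)\big).
\]
Letting $R'\uparrow R$ proves (b) for $\ca$ and $\csir$.

\medskip\noindent{\bf [Non-causal CSIT]}
Let $\tilde\mP$ attain $E^{\nc}(R')$, and take $\bar\rho>E^{\nc}(R')/(R''-R')$. Replace $\mP_\rho$ by $\tilde\mP$ in $a_\rho$, $\tilde p$ and $\nu$. We can now draw $S^n$ first, then $X^n$, and then the outputs block by block, so $q$ need not be causal. The right side of \eqref{eq:point} becomes
\[
\log\frac{\tilde\mP(s)}{\mP_S(s)}+E_0(\rho,s)+\frac{2\rho}n.
\]
By Hoeffding's inequality, with $\tilde p$-probability $1-o(1)$ the type of the states in every block is within $n^{-1/8}$ of $\tilde\mP$. On this event, \eqref{eq:gibbs} shows that \eqref{eq:key} holds with $E^{\nc}(R')$ in place of $E(R')$. Intersecting $\mathcal A$ with this event, the rest of the argument is unchanged. This completes the proof of (b).

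\begin{remark}[Feedback]
Suppose the transmitter may also give $y_{i-1}$ to the NS resource at time $i$. Then \textit{C2} still yields \eqref{eq:weak}, with $q_i$ now depending on $y^{i-1}$, and the converse for causal CSIT applies as written. So feedback, even together with CSIR, does not increase $E(R)$.
\end{remark}

\subsection{Rates above capacity}
The argument for (c) follows Dueck and K\"orner \cite{DK}. On the sequences of a joint type $\mu$ with $D_\mu<\infty$,
\[
\prod_i\mP_S(s_i)\mN(y_i\mid x_i,s_i)=e^{-nD_\mu}\prod_i\mu(s_i)\mu(y_i\mid x_i,s_i)=e^{-n(D_\mu-I_\mu)}\prod_i\mu(s_i,y_i).
\]
Multiply by $qT$ and sum. The middle expression and $T\le1$ bound the contribution of this type to $\E_p[T]$ by $e^{-nD_\mu}$. The last expression and \eqref{eq:weak} bound it by $e^{-n(D_\mu-I_\mu)}/M_n$. Summing over types gives $1-P_e^{\nc}\le e^{-nE_{\rm sc}(R)+o(n)}$.

For achievability, let $\mu$ attain $E_{\rm sc}(R)$. Draw $X_i\sim\mu(\cdot\mid S_i)$ and let $\ell_i=\mu(y_i\mid x_i,s_i)/\mu(y_i\mid s_i)$. Lemma~\ref{lem:score} and the law of large numbers under $\mu^{\otimes n}$ give
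\[
1-P_e^{\ca}\ge\E_{\mu^{\otimes n}}\Big[\frac p{\mu^{\otimes n}}\min\Big(1,\frac\Lambda{M_n}\Big)\Big]\ge e^{-n(D_\mu+|R-I_\mu|^+)-o(n)}.
\]
Finally, $D_\mu=0$ implies $I_\mu\le C$, so $E_{\rm sc}(R)>0$ for $R>C$.\hfill$\square$

\section{Conclusion}
We determined the NS-assisted error exponent, zero-error capacity, strong converse exponent and second-order rate of every discrete memoryless channel with causal CSIT. None of these is improved by CSIR, whereas the error exponent and the second-order rate can be improved by non-causal CSIT. For symmetric channels the exact cost of missing CSIR appears in the third-order term. For channels without symmetry we have proved only the lower bound \eqref{eq:third} on that term, and its exact value remains open.

\appendix
\section{Example and proof of Theorem~\ref{thm:exp}(d)}\label{app:ex}
Let $S$ be uniform on $\{0,1\}$, $\mathcal Y=\mathbb Z_4$ and $\mathcal X=\mathbb Z_4\times\{\mathrm A,\mathrm B\}$. In state $0$ the output is uniform and independent of the input, so $R_0=0$. In state $1$ the input $(u,\cdot)$ produces $u+Z$. In mode A the noise $Z$ is uniform on $\{0,1\}$. In mode B it has distribution $\pi=(1-3t,t,t,t)$. Take $t=0.05$, so that $H(\pi)<\log2$.

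By convexity and translation invariance, we may take $u$ uniform within each mode in \eqref{eq:E0}. The inner sum is then independent of $y$ and affine in the probability of mode A. Hence
\[
E_0(\rho,1)=\max\{\rho\log2,\,e(\rho)\},\qquad e(\rho)=\rho\log4-(1+\rho)\log\sum_z\pi(z)^{\frac1{1+\rho}}.
\]
The function $e$ is concave and nondecreasing, with $e(0)=0$ and $e'(0)=\log4-H(\pi)>\log2$. It is bounded, by \eqref{eq:finite} applied to mode B alone. So it crosses $\rho\log2$ at a single point $\rho_c>0$, where $e'(\rho_c)<\log2$. Thus $E_0(\rho)=-\log(\frac12+\frac12e^{-E_0(\rho,1)})$ has a convex corner at $\rho_c$. In particular $\rho_c$ never maximizes $E_0(\rho)-\rho R$.

Let $f_-(R)$ and $f_+(R)$ be the maxima of $E_0(\rho)-\rho R$ over $\rho\le\rho_c$ and over $\rho\ge\rho_c$. Since $E_0$ is bounded, they are attained and continuous for $R>0$. For small $R$ we have $f_+>f_-$, because $E_0$ is strictly increasing beyond $\rho_c$. Jensen's inequality gives $E_0(\rho)<\rho C$ for $\rho>0$, so $f_+(C)<0=f_-(C)$.

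Hence for some $R\in(0,C)$ there are two global maximizers $\rho_-<\rho_c<\rho_+$. Since $E_0(\rho_-,1)<E_0(\rho_+,1)$, we have $\mP_{\rho_-}\ne\mP_{\rho_+}$. Therefore
\[
E^{\nc}(R)\ge E(R)+\min_{\tilde\mP}\max\{D(\tilde\mP\Vert\mP_{\rho_-}),D(\tilde\mP\Vert\mP_{\rho_+})\}>E(R).\tag*{$\square$}
\]
If instead $t$ is chosen so that $H(\pi)=\log2$, then both modes achieve $C_1$. In that case $V_C>0$ and $0=V_-<V_+$, so the strict inequality in Theorem~\ref{thm:second} does occur.

\section{Proof of Theorem~\ref{thm:second}}\label{app:second}
All $P\in\Pi_s$ have the same output distribution $Q^*_s$, and $D(\mN(\cdot\mid x,s)\Vert Q_s^*)=C_s$ on their supports \cite[Sec.~4.5]{Gal}. So $V_s$ is affine on the compact convex set $\Pi_s$. It is continuous on the whole simplex, because $P\mN_s(y)\ge P(x)\mN_{\min}$ whenever $\mN(y\mid x,s)>0$.

Fix $r\in\mathbb R$ and $\delta>0$, and let $M=\lfloor e^{nC+r\sqrt n}\rfloor$. We first show that in each setting
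\begin{equation}\label{eq:sandwich}
\Gamma^\star(r-2\delta)\le\liminf_nP_e^\star(n,M)\le\limsup_nP_e^\star(n,M)\le\Gamma^\star(r+\delta).
\end{equation}

\noindent{\bf [Discretization]}
Let $f$ be smooth and nonincreasing, equal to $1$ on a left half-line and to $0$ on a right half-line. Put $h(z,\tau)=\E f(z+\sqrt\tau G)$. This function is nonincreasing in $z$. It is Lipschitz in $(z,\tau)$, since $\partial_\tau h=\frac12\E f''(z+\sqrt\tau G)$. For independent centered variables $\zeta_1,\dots,\zeta_n$ bounded by $O(\log n)$, Lindeberg's replacement argument gives, uniformly in $z$,
\begin{equation}\label{eq:lind}
\E f\Big(z+\frac1{\sqrt n}\sum_i\zeta_i\Big)=h\Big(z,\frac1n\sum_i\Var\zeta_i\Big)+o(1).
\end{equation}
Let $J=\inf\E h(\sqrt{V_C}B_1,\tau)$, over the causal $\tau$ in \eqref{eq:Gamma}.

Fix $m$. Consider increments $\Delta_1,\dots,\Delta_m$ adapted to a filtration $(\mathcal F_j)$, with $\Delta_j$ independent of $\mathcal F_{j-1}$. Minimize $\E h(\sum_j\Delta_j,\frac1m\sum_jv_j)$ over $\mathcal F_{j-1}$-measurable $v_j\in[V_-,V_+]$. By dynamic programming the minimum is $h_0(0,0)$, where
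\[
h_m=h,\qquad h_{j-1}(z,\tau)=\min_{v\in[V_-,V_+]}\E h_j(z+\Delta_j,\tau+v/m).
\]
It is attained with $v_j$ a function of $\Delta_1,\dots,\Delta_{j-1}$. Allowing $v_j$ to be $\mathcal F_j$-measurable lowers the minimum by at most $c/m$, where $c$ depends only on $f$ and $V_+$. Indeed, the delayed sequence $(V_-,v_1,\dots,v_{m-1})$ is admissible, and its average differs from the original one by at most $V_+/m$.

Let $J_m$ be the minimum for $\Delta_j=\sqrt{V_C}(B_{j/m}-B_{(j-1)/m})$. Piecewise constant controls give $J\le J_m$. Applying the delay argument to the block averages of $v_t$ gives $J_m\le J+c/m$.

From now on, split $[n]$ into $m$ nearly equal consecutive blocks, and let
\[
\Delta_j=\frac1{\sqrt n}\sum_{i\in\text{block }j}(C_{S_i}-C).
\]
The $h_j$ are bounded and have the same Lipschitz constants as $h$. By the central limit theorem and backward induction, the minimum for these increments tends to $J_m$ as $n\to\infty$. Let $n_{j,s}$ count the occurrences of $s$ in block $j$. With probability $1-o(1)$,
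\begin{equation}\label{eq:typ}
\Big|\frac{n_{j,s}}n-\frac{\mP_S(s)}m\Big|\le n^{-1/4}\ \text{ for all }j,s,\qquad\Big|\sum_j\Delta_j\Big|\le n^{1/8}.
\end{equation}

\noindent{\bf [Achievability]}
Take $f=1$ on $(-\infty,r]$ and $f=0$ on $[r+\delta,\infty)$. Write the optimal controls as $v_j=\lambda_jV_++(1-\lambda_j)V_-$. In block $j$ and state $s$, draw the input from $\lambda_jP_s^++(1-\lambda_j)P_s^-$, where $P_s^\pm\in\Pi_s$ attain $V_s^\pm$. This input law is causal, and $\ell_i=\mN(y_i\mid x_i,s_i)/Q^*_{s_i}(y_i)$ defines a score.

Given $S^n$, the variables $\log\ell_i$ are independent and bounded, with means $C_{S_i}$. On the event \eqref{eq:typ}, their average variance is $\frac1m\sum_jv_j+o(1)$. By Lemma~\ref{lem:score} and \eqref{eq:lind}, $\limsup P_e^{\ca}\le J_m$. Letting $m\to\infty$ gives $\limsup P_e^{\ca}\le J\le\Gamma^{\ca}(r+\delta)$.

\medskip\noindent{\bf [Converse]}
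Take $f=1$ on $(-\infty,r-2\delta]$ and $f=0$ on $[r-\delta,\infty)$. Let $q$ be causal and let $T$ satisfy \eqref{eq:weak}. Let $\hat P_{j,s}$ be the empirical distribution of the inputs at the times in block $j$ with state $s$, or a fixed distribution if there are none. Put
\[
\Sigma=\sum_i\log\frac{\mN(Y_i\mid X_i,S_i)}{\hat P_{j(i),S_i}\mN_{S_i}(Y_i)}.
\]
There are polynomially many possible arrays $(\hat P_{j,s})$. On the outcomes with a given array, $p=e^\Sigma\nu q$ for a fixed distribution $\nu(s^n,y^n)$. So \eqref{eq:weak} gives $\E_p[T\,\I[\Sigma\le nC+(r-\delta)\sqrt n]]\to0$. Conditioning on $(S^n,X^n)$ and applying \eqref{eq:lind},
\[
\E_p[1-T]\ge\E f\Big(\frac{\Sigma-nC}{\sqrt n}\Big)-o(1)=\E h\Big(\sum_j\Delta_j-\frac d{\sqrt n},\,\hat\tau\Big)-o(1),
\]
where
\[
d=\sum_{j,s}n_{j,s}\big(C_s-I(\hat P_{j,s},\mN_s)\big)\ge0,\qquad\hat\tau=\frac1n\sum_{j,s}n_{j,s}V_s(\hat P_{j,s}).
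\]
Let $\hat v_j$ be the point of $[V_-,V_+]$ nearest to $\sum_s\mP_S(s)V_s(\hat P_{j,s})$. Suppose \eqref{eq:typ} holds. If $d\ge n^{3/4}$, the value of $h$ above is $1-o(1)$. If $d<n^{3/4}$, then $I(\hat P_{j,s},\mN_s)\ge C_s-O(n^{-1/4})$ for all $j,s$. By compactness, each $\hat P_{j,s}$ is then within $o(1)$ of $\Pi_s$, so $\hat\tau=\frac1m\sum_j\hat v_j+o(1)$. In both cases the value of $h$ is at least $h(\sum_j\Delta_j,\frac1m\sum_j\hat v_j)-o(1)$.

Let $\mathcal F_j$ be generated by the states and inputs of the first $j$ blocks. Then $\hat v_j$ is $\mathcal F_j$-measurable, and $\Delta_j$ is independent of $\mathcal F_{j-1}$ because $q$ is causal. Hence $\liminf P_e^{\csir}\ge J_m-c/m$. Letting $m\to\infty$ gives $\liminf P_e^{\csir}\ge J\ge\Gamma^{\ca}(r-2\delta)$.

For $\nc$, repeat both arguments with $m=1$, allowing $v_1$ to depend on $\Delta_1$. Both bounds become $\E\min_vh(\sqrt{V_C}B_1,v)$. This proves \eqref{eq:sandwich} in all three settings.

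\medskip\noindent{\bf [The function $\Gamma^\star$]}
If $V_C=0$, then $\Gamma^\star(r)=\varphi(r)$, where $\varphi(z)=\min_{v\in[V_-,V_+]}\Pr(\sqrt vG<z)$. If $V_C>0$, then $\Gamma^\star$ is strictly increasing. Indeed, for every $\tau$,
\[
\Pr\big(r\le\sqrt{V_C}B_1+\sqrt\tau G<r+3\delta\big)\ge\Pr\big(r+\delta\le\sqrt{V_C}B_1\le r+2\delta\big)\Pr\big(\sqrt{V_+}|G|<\delta\big)>0.
\]
In either case $\Gamma^\star<\epsilon$ to the left of $r^\star_\epsilon$, and $\Gamma^\star>\epsilon$ to its right. So \eqref{eq:sandwich} gives the expansion. The formulas for $V_C=0$ and for $V_-=V_+$ follow directly from \eqref{eq:Gamma}.

Now suppose $V_C>0$ and $u=(V_+-V_-)/4>0$. Put $z=r-\sqrt{V_C}B_1$. Then $\Gamma^{\nc}(r)=\E\varphi(z)$, which is continuous in $r$. For a causal control, the event $\{\int_0^{1/2}v_t\,dt\ge(V_-+V_+)/4\}$ is known at time $1/2$. On this event $\tau\ge V_-+u$, and off it $\tau\le V_+-u$.

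The excess $\Pr(\sqrt\tau G<z\mid B)-\varphi(z)$ is nonnegative. It is bounded away from $0$ when $\tau\ge V_-+u$ and $z\in[-2,-1]$, and also when $\tau\le V_+-u$ and $z\in[1,2]$. Given a path up to time $1/2$ with $|B_{1/2}|\le1$, each of these two intervals contains $z$ with probability bounded away from $0$. Hence $\Gamma^{\ca}-\Gamma^{\nc}$ is bounded below by a positive constant on each compact set. Together with the continuity of $\Gamma^{\nc}$, this gives $r^{\nc}_\epsilon>r^{\ca}_\epsilon$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:third}}\label{app:third}
Let $q=\mP_{X|S}^{\otimes n}$, so that the triples $(S_i,X_i,Y_i)$ are i.i.d.\ under $p$. Functions of a triple are set to $0$ where they are undefined. Write $\sigma^2=\sigma_1^2+\sigma_2^2$, $\kappa_2=\kappa$ and $\kappa_1=\frac12-\kappa$, and define
\[
\Sigma=\sum_i\imath_i,\qquad\gamma=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon),\qquad\mathcal W=\{|\Sigma-\gamma|\le\log n\}.
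\]
By the Berry--Esseen theorem, there is a constant $c>0$ such that for each fixed $u$,
\begin{equation}\label{eq:BE}
p(\Sigma\le\gamma+u\log n)=\epsilon+(cu+o(1))\frac{\log n}{\sqrt n}.
\end{equation}

We construct two products $K_1,K_2$ that are large on most of $\mathcal W$. The code will use $K_2$ and the converse will use $K_1$. Suppose first that $\sigma>0$. Let $t=n-i+1$ be the number of uses remaining at time $i$. For $(\log n)^4\le t\le n/2$, put
\[
\theta_i=\frac1{\sigma^2t}\Big(\gamma-\sum_{j<i}\imath_j-\sum_{j\ge i}\E[\imath\mid Y=Y_j]\Big),
\]
and put $\theta_i=0$ otherwise. This is a function of $(S^{i-1},X^{i-1},Y^n)$. Define
\begin{gather*}
\psi_{1,i}(\theta)=\log\E[e^{\theta\xi_1}\mid Y=Y_i],\qquad\psi_{2,i}(\theta)=\log\E[e^{\theta\xi_2}\mid S=S_i,Y=Y_i],\\
K_k=\prod_i\exp\big(\theta_i\xi_{k,i}-\psi_{k,i}(\theta_i)\big),\qquad k=1,2.
\end{gather*}
If $\sigma=0$, then $\imath$ is a function of $Y$ and $\kappa=0$. In that case put $K_2=1$ and $K_1=\I_{\mathcal W}/p(\mathcal W)$, which is a function of $Y^n$.

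\begin{lemma}\label{lem:bet}
For $k=1,2$ and every $\delta>0$,
\[
p\big(\mathcal W\cap\{\log K_k<(\kappa_k-\delta)\log n\}\big)=o(\log n/\sqrt n).
\]
\end{lemma}
\begin{proof}
For $\sigma=0$ this follows from \eqref{eq:BE}, so let $\sigma>0$. Index the channel uses backwards by $t$. Write $\zeta_t$ for the value of $\xi_k$, $\chi_t$ for the value of $\xi_1+\xi_2$, and $\psi_t$ for the function $\psi_{k,i}$. Put $u_t=\psi_t''(0)$ and $H_t=\chi_1+\dots+\chi_t$. The vectors $(\zeta_t,\chi_t,u_t)$ are i.i.d.\ and bounded, with
\[
\E\zeta_t=\E\chi_t=0,\qquad\E\chi_t^2=\sigma^2,\qquad\E[\chi_t\zeta_t]=\E u_t=\sigma_k^2.
\]
All sums below are over $(\log n)^4\le t\le n/2$, so $\sum1/t=(1+o(1))\log n$.

With $d=\gamma-\Sigma$ we have $\theta_i=(H_t+d)/(\sigma^2t)$. Thus $\log K_k=F(\gamma-\Sigma)$, where
\[
F(d)=\sum_t\Big[\frac{(H_t+d)\zeta_t}{\sigma^2t}-\psi_t\Big(\frac{H_t+d}{\sigma^2t}\Big)\Big].
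\]
The random function $F$ depends only on the last $\lfloor n/2\rfloor$ triples. Given these triples, $\mathcal W$ has probability $O(\log n/\sqrt n)$, by the Berry--Esseen theorem for the other triples. So it suffices to show that $F(d)/\log n\to\kappa_k$ in probability, uniformly in $|d|\le\log n$.

Since $\xi_k$ is bounded, $\psi_t(\theta)=u_t\theta^2/2+O(|\theta|^3)$ for all real $\theta$. The cubic terms and the terms containing $d$ are at most a constant times
\[
\sum\frac{|H_t|^3+\log^3n}{t^3}+\log n\,\Big|\sum\frac{\zeta_t}t\Big|+\log n\sum\frac{|H_t|}{t^2}+\log^2n\sum\frac1{t^2}.
\]
This has expectation $o(1)$, because $\E H_t^4=O(t^2)$ and $t\ge(\log n)^4$. Two sums remain.

The first is $\sum H_t\zeta_t/t=\sum H_{t-1}\zeta_t/t+\sum\chi_t\zeta_t/t$. Its first part is a martingale with variance $O(\log n)$. Its second part has mean $\sigma_k^2\sum1/t$ and variance $o(1)$. So the sum divided by $\log n$ tends to $\sigma_k^2$ in probability.

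The second is $\sum u_tH_t^2/t^2$. Replacing $H_t$ by $H_{t-1}$ causes an error with expected absolute value $O(\sum t^{-3/2})=o(1)$. Then replacing $u_t$ by $\sigma_k^2$ subtracts a martingale with variance $O(\sum t^{-2})=o(1)$. The sum $\sum H_{t-1}^2/t^2$ has mean $(\sigma^2+o(1))\log n$. Its variance is $O(\log n)$, since $\operatorname{Cov}(H_a^2,H_b^2)=\Var(H_a^2)=O(a^2)$ for $a\le b$. So the second sum divided by $\log n$ tends to $\sigma_k^2\sigma^2$ in probability.

Altogether, $F(d)/\log n\to\sigma_k^2/\sigma^2-\sigma_k^2/(2\sigma^2)=\kappa_k$.
\end{proof}

\noindent{\bf [Achievability]}
Put $\ell_i=\mN(y_i\mid x_i,s_i)/\mP_{Y|S}(y_i\mid s_i)$, taken as $0$ when the denominator vanishes. Then $q_i\ell_i$ is the conditional distribution of $X$ given $(S,Y)=(s_i,y_i)$. By the definition of $\psi_{2,i}$, both $\prod_i\ell_i$ and $K_2\prod_i\ell_i$ are scores. Let $\Lambda$ be their average, which equals $e^\Sigma(1+K_2)/2$ almost surely.

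Fix $\delta\in(0,1/4)$, and let $\log M\le\gamma+(\kappa-3\delta)\log n$. For large $n$, we have $\Lambda\ge M$ whenever $\Sigma>\gamma+\log n$. The same holds whenever $\Sigma>\gamma-\delta\log n$ and $\log K_2\ge(\kappa-\delta)\log n$. By Lemmas~\ref{lem:score} and~\ref{lem:bet} and \eqref{eq:BE},
\[
P_e^{\ca}(n,M)\le p(\Sigma\le\gamma-\delta\log n)+o(\log n/\sqrt n)<\epsilon
\]
for large $n$. This proves \eqref{eq:third}.

\medskip\noindent{\bf [Converse]}
Let the channel be symmetric. Apply a sequence of $n$ group elements coordinatewise to both $x^n$ and $y^n$ in a scheme $\mZ$. This preserves \textit{C1}--\textit{C3} and $\eta(\mZ)$. Averaging over all such sequences makes $q$ uniform. So in Lemma~\ref{lem:test} we may take $q$ uniform, with $T$ satisfying \eqref{eq:strong}.

An average over $s_i$ is at most the maximum over $s_i$. Hence \eqref{eq:strong} gives $\E_\nu[T]\le1/M$ for every distribution of the form
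\[
\nu=\nu(y^n)\prod_i\nu_i(s_i\mid s^{i-1},x^{i-1},y^n)\,q_i.
\]
One such distribution is $\nu_0=\prod_i\mP_Y(y_i)\mP_{S|Y}(s_i\mid y_i)\,q_i$, which equals $e^{-\Sigma}p$ on the support of $p$. By the definition of $K_1$, another is $K_1\nu_0$. Therefore $\E_p[Te^{-\Sigma}(1+K_1)/2]\le1/M$. It follows that $\E_p[T\,\I_{\mathcal B}]\le n^{-1/2}$, where
\[
\mathcal B=\Big\{\Sigma-\log\frac{1+K_1}2\le\log M-\frac12\log n\Big\}.
\]
Let $\log M\ge\gamma+(\kappa+3\delta)\log n$. The threshold in $\mathcal B$ is then at least $\gamma+(3\delta-\kappa_1)\log n$. For large $n$, the event $\mathcal B$ holds whenever $\Sigma<\gamma-\log n$. It also holds whenever $\Sigma\le\gamma+\delta\log n$ and $\log K_1\ge(\kappa_1-\delta)\log n$. By Lemma~\ref{lem:bet} and \eqref{eq:BE},
\[
P_e^{\ca}(n,M)\ge p(\mathcal B)-n^{-1/2}\ge p(\Sigma\le\gamma+\delta\log n)-o(\log n/\sqrt n)>\epsilon
\]
for large $n$. This proves equality in \eqref{eq:third}.

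Finally, $\mN^{\rm CSIR}$ is also symmetric. It has the same $\imath$ and $\sigma_2$, and it has $\sigma_1=0$. So its coefficient is $1/2$ when $\sigma_2>0$. The averaging argument also applies to non-causal schemes, and a uniform $q$ is causal. Hence $M^{\nc}=M^{\csir}$ by Lemma~\ref{lem:test}.\hfill$\square$

\end{document}
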